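\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oQ}{{\overline{\mathbb Q}}}
\newcommand{\oK}{{\overline K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
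\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Isomorphisms at algebraic points]{Projective families that are isomorphic exactly at the algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct two smooth projective families of fourfolds over an open subset of the affine line over $\Q$, whose fibers over a complex number are isomorphic precisely when that number is algebraic. Thus generic equivalence fails for smooth projective morphisms over $\oQ$. It fails as well for $K$-equivalence, and for birational types of quasiprojective varieties and of projective orbifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $\cX_0\to B$ and $\cX_1\to B$ be families of varieties over an algebraically closed field $k$ of characteristic zero, whose fibers over every $k$-point of $B$ are isomorphic.
A basic problem, going back to the theorem of Fischer and Grauert \cite{FG}, is to decide whether the families are \emph{generically equivalent}, i.e., become isomorphic after a dominant base change.
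The answer is positive when $k$ has infinite transcendence degree over $\Q$.
For affine morphisms this is the generic equivalence theorem of Kraft and Russell \cite{KR}.
The reason, that $B$ has a $k$-point which is generic over a field of definition of the families, applies equally to projective morphisms.
A birational version, with one of the families constant, is due to Bogomolov, B\"ohning, and Graf von Bothmer \cite{BBB}.
Both papers leave open what happens over $\oQ$, where there are no such points.

For smooth projective families there is evidence in favor of a positive answer over $\oQ$.
It is positive when the isomorphisms preserve given polarizations, e.g., when the canonical class is ample or anti-ample, since then they are parametrized by a scheme of finite type.
In general, the locus where the fibers are isomorphic is a countable union of constructible sets.
The best understood countable unions of this kind do not exhaust the algebraic points.
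By a theorem of Andr\'e \cite{andre}, some fiber over $\oQ$ has the same Picard number as the geometric generic fiber, and Maulik and Poonen \cite{MP} showed that the jumping locus is $p$-adically nowhere dense among the points of good reduction.

In this paper we show that the answer is nevertheless negative (Theorem \ref{thm.main}):
\emph{For every $d\ge 4$ there are a nonempty open $B\subset \A^1_\Q$ and smooth projective families
\[ \cX_0\to B\qquad\text{and}\qquad \cX_1\to B \]
of relative dimension $d$, whose fibers over $\beta\in B(\C)$ are isomorphic if and only if $\beta$ is algebraic.
In that case they are isomorphic over $\Q(\beta)$.}

In outline, the construction is the following.
\begin{itemize}
\item A nonzero complex number $\beta$ is algebraic if and only if
\begin{equation}
\label{eqn.intro}
1\in \beta\,\Z[\beta]+\beta^{-1}\Z[\beta^{-1}].
\end{equation}
\item There is a family of K3 surfaces $S_u$, containing a rational curve with coordinate $x$, such that every translation of $x$ by an element of $\Z[u]$ extends to an automorphism of $S_u$.
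\item We fix a large integer $n$ and blow up $S_{\beta+n}\times S_{\beta^{-1}+n}$ along the curve
\[ \beta x_1+\beta^{-1}x_2=0,\qquad\text{respectively}\qquad \beta x_1+\beta^{-1}x_2=1, \]
after a preliminary blow-up that distinguishes the factors.
A relation \eqref{eqn.intro} gives an automorphism carrying one curve to the other.
\end{itemize}
To exclude isomorphisms at transcendental points we do not need to compute the automorphism group of the generic K3 surface.
We only use that it is finitely generated, by a theorem of Sterk \cite{sterk}.
The obstruction is then a nonzero class in $\rH^1(\PP^1,\cO(-2))$.

Surface automorphisms that act on a rational curve through the affine group, obtained from six lines in the plane and combined with blow-ups, were introduced by Lesieutre \cite{lesieutre} to produce automorphism groups that are not finitely generated.
Dinh and Oguiso \cite{DO} carried this idea over to K3 surfaces, and Oguiso \cite{oguiso} used a transcendental multiplier, in positive characteristic.
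The surfaces in Section \ref{sec.K3} are a variant of these constructions.

In Section \ref{sec.comp} we show that the same fourfolds serve as counterexamples when isomorphism is replaced by one of several birational equivalence relations.
We also explain which questions remain open; these include the case of ordinary birational equivalence.

\section{Preliminaries: algebra}
\label{sec.prelim-a}
In this section we consider a linear equation that is solvable at every algebraic point of $\A^1\setminus\{0\}$, but not generically.

\begin{lemm}
\label{lem.arith}
Let $\beta$ be a nonzero algebraic number.
There exist $P$, $Q\in \Z[T]$ with
\[ \beta P(\beta)+\beta^{-1}Q(\beta^{-1})=1. \]
\end{lemm}

\begin{proof}
We take a relation $\sum_i a_i\beta^i=0$, where the integers $a_i$ have greatest common divisor $1$, and integers $c_i$ with $\sum_i a_ic_i=1$.
The Laurent polynomial
\[ \Big(\sum_i a_iT^i\Big)\Big(\sum_j c_jT^{-j}\Big) \]
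vanishes at $\beta$ and has constant term $1$.
So it can be written as $1-TP(T)-T^{-1}Q(T^{-1})$, with $P$ and $Q$ as required.
\end{proof}

Let $b$ be the coordinate on $\PP^1=\PP^1_\Q$.

\begin{lemm}
\label{lem.cech}
Let $U_1\subset \PP^1\setminus\{\infty\}$ and $U_2\subset \PP^1\setminus\{0\}$ be open subschemes that cover $\PP^1$.
Let $\mu_1$ and $\mu_2$ be elements of a field extension of $\Q(b)$, with $\mu_i$ integral over $\cO(U_i)$.
Then
\[ b\mu_1+b^{-1}\mu_2\ne 1. \]
\end{lemm}

\begin{proof}
Suppose that equality holds.
We apply the trace of the finite extension $\Q(b,\mu_1,\mu_2)/\Q(b)$ and divide by the degree.
Since $\cO(U_i)$ is an integrally closed $\Q$-algebra, this reduces us to the case $\mu_i\in \cO(U_i)$.
Now
\[ f:=b\mu_1=1-b^{-1}\mu_2 \]
is regular on both $U_1$ and $U_2$, hence constant.
But $0\in U_1$ gives $f(0)=0$, while $\infty\in U_2$ gives $f(\infty)=1$.
\end{proof}

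\begin{rema}
\label{rem.cech}
The quotient of $\Z[b,b^{-1}]$ by $b\,\Z[b]+b^{-1}\Z[b^{-1}]$ is $\rH^1(\PP^1_\Z,\cO(-2))$, generated by the class of $1$.
Lemma \ref{lem.arith} expresses the vanishing of this class on the closure in $\PP^1_\Z$ of an algebraic point, which is an affine scheme.
Lemma \ref{lem.cech} expresses its nonvanishing on finite covers of $\PP^1_\Q$.
\end{rema}

\section{Preliminaries: geometry}
\label{sec.prelim-g}
All fields have characteristic zero, and K3 surfaces are projective.
We will use the following facts (see, e.g., \cite{huybrechts}):
\begin{itemize}
\item[\textbf{(K1)}] A birational map between K3 surfaces is an isomorphism.
\item[\textbf{(K2)}] If $S$ is a K3 surface over an algebraically closed field, then $\Aut(S)$ does not change upon passage to a larger algebraically closed field.
Indeed, the automorphism scheme is locally of finite type, and $\rH^0(S,T_S)=0$.
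\item[\textbf{(K3)}] (Sterk \cite{sterk}) The automorphism group of a complex K3 surface is finitely generated.
\end{itemize}

\begin{lemm}
\label{lem.product}
Let $S_1$ and $S_2$ be K3 surfaces over an algebraically closed field $k$.
Every birational automorphism $g$ of $Z:=S_1\times S_2$ is regular.
Either $g=g_1\times g_2$ with $g_i\in \Aut(S_i)$, or $g$ is induced by a pair of isomorphisms $S_1\to S_2$ and $S_2\to S_1$.
\end{lemm}

\begin{proof}
Let $\omega_i$ be the pullback to $Z$ of a nonzero regular $2$-form on $S_i$.
Since K3 surfaces have no nonzero regular $1$-forms,
\[ \rH^0(Z,\Omega^2_Z)=k\omega_1\oplus k\omega_2. \]
The square of $a_1\omega_1+a_2\omega_2$ is $2a_1a_2\,\omega_1\wedge\omega_2$.
So $g^*$, which acts on regular forms compatibly with products, permutes the lines $k\omega_1$ and $k\omega_2$.

A rational function $f$ satisfies $df\wedge\omega_i=0$ if and only if it is constant on the general fiber of $Z\to S_i$, i.e., lies in $k(S_i)$.
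Hence $g^*$ permutes the subfields $k(S_1)$ and $k(S_2)$, which generate $k(Z)$.
We conclude by \textbf{(K1)}.
\end{proof}

\section{A family of K3 surfaces}
\label{sec.K3}
In this section we work over $K:=\Q(u)$.
We regard $\PP^2$ as the projective space of polynomials $q=q_0+q_1z+q_2z^2$, and introduce the linear forms
\[ \ell_c(q):=q(c)\quad (c\in K),\qquad \ell_\infty(q):=q_2. \]
Let $H_c$ be the line $\ell_c=0$.
No three of these lines are concurrent, since a nonzero binary quadratic form has at most two zeros.

\begin{defi}
\label{defn.S}
Put $\Sigma:=\{0,1,-1,u,\infty\}$.
Let $S$ be the minimal resolution of the double plane
\[ w^2=\ell_2\prod_{c\in\Sigma}\ell_c, \]
and let $C\subset S$ be the proper transform of the ramification curve over $H_2$.
\end{defi}

The branch curve is a sextic with $15$ nodes, so $S$ is a K3 surface over $K$.
The curve $C$ maps isomorphically to $H_2$.
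We identify both with $\PP^1$, with coordinate $x$, by
\[ x\mapsto (z-2)(z-x). \]
For $c\in \Sigma$ the line $H_c$ meets $H_2$ at the point $x=c$.

\begin{lemm}
\label{lem.desargues}
Let $c_1$, $c_2$, $c_3$, $c_4$ be distinct elements of $\Sigma$.
There is an involution of $S$, defined over $K$, that preserves $C$ and acts on it by the M\"obius transformation exchanging $c_1$ with $c_2$ and $c_3$ with $c_4$.
\end{lemm}

\begin{proof}
Let $c_5$ be the remaining element of $\Sigma$, and put
\[ f:=\frac{\ell_{c_1}\ell_{c_2}}{\ell_{c_3}\ell_{c_4}},\qquad h:=\frac{\ell_2}{\ell_{c_5}}. \]
The square of $w/(\ell_{c_3}\ell_{c_4}\ell_{c_5})$ is $fh$, so
\[ K(S)=K(\PP^2)\big(\sqrt{fh}\big). \]

The function $f$ defines a pencil of conics with four distinct base points.
Its generic member is a smooth conic $\Gamma$ over $K(f)$, with function field $K(\PP^2)$.
The point $H_2\cap H_{c_5}$ does not lie on $\Gamma$.
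Projection from this point is a double cover $h\colon \Gamma\to \PP^1$.
Its covering involution is a $K$-automorphism $\sigma$ of $K(\PP^2)$ that fixes $f$ and $h$.

The restriction of $f$ to $H_2$ has degree two, with zeros $c_1$, $c_2$ and poles $c_3$, $c_4$.
So the generic point of $H_2$ is a closed point of $\Gamma$ of degree two, and it is the whole fiber of $h$ over $0$.
It follows that $\sigma$ preserves the valuation defined by $H_2$.
Since this fiber is reduced, $\sigma$ acts on the residue field $K(H_2)$ by the nontrivial automorphism over $K(f|_{H_2})$.
This is the classical involution of Desargues; it exchanges the two zeros, and the two poles, of $f|_{H_2}$.

We extend $\sigma$ to $K(S)$ by letting it fix $\sqrt{fh}$.
By \textbf{(K1)}, this gives an involution of $S$.
The valuation defined by $C$ is the only one over that defined by $H_2$, and it has the same residue field.
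So the involution preserves $C$ and acts on it as claimed.
\end{proof}

Let $G\subset \Aut(S)$ be the group generated by the finitely many involutions constructed in Lemma \ref{lem.desargues}.

\begin{lemm}
\label{lem.translations}
For every $R\in \Z[u]$ there exists $\tau_R\in G$ that acts on $C$ by
\[ x\mapsto x+R(u). \]
\end{lemm}

\begin{proof}
Let $c$, $c'$, $c''$, $c'''$ be an ordering of $0$, $1$, $-1$, $u$.
The involution exchanging $c$ with $\infty$ and $c'$ with $c'''$ is
\[ x\mapsto c+\frac{(c'-c)(c'''-c)}{x-c}. \]
We precompose it with the analogous involution, where $c'$ is replaced by $c''$, and obtain
\[ x\mapsto c+\frac{c'-c}{c''-c}\,(x-c). \]
Taking $(c,c',c'')$ to be $(0,u,1)$, $(1,-1,0)$, and $(-1,1,0)$, we see that the image of $G$ in $\Aut(C)$ contains
\[ x\mapsto ux,\qquad x\mapsto 2x-1,\qquad x\mapsto 2x+1. \]
The third map, followed by the inverse of the second, is $x\mapsto x+1$.
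Its conjugates by powers of the first are the translations $x\mapsto x+u^j$.
\end{proof}

We fix an algebraic closure $\oK$ of $K$.
The next result concerns all automorphisms of $S_\oK$, not just those in $G$.

\begin{prop}
\label{prop.model}
There exist a nonempty open $U\subset \Spec(\Q[u])$, a smooth projective family of K3 surfaces $\cS\to U$ with generic fiber $S$, and a closed subscheme $\cC=\PP^1_U\subset \cS$ extending $C=\PP^1_K$, such that:
\begin{itemize}
\item[(i)] For every $R\in \Z[u]$ the automorphism $\tau_R$ extends to an automorphism of $\cS$ over $U$, acting on $\cC$ by $x\mapsto x+R(u)$.
\item[(ii)] If $g\in \Aut(S_\oK)$ preserves $C_\oK$ and fixes its point $\infty$, then $g(0)\in \oK$ is integral over $\cO(U)$.
\end{itemize}
\end{prop}

\begin{proof}
We obtain $\cS$ and $\cC$, over some $U$, by spreading out.
Since $\oK$ embeds in $\C$, the group $\Aut(S_\oK)$ is finitely generated, by \textbf{(K2)} and \textbf{(K3)}.
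We choose finitely many generators, defined over a finite extension $K'/K$, and let $U'$ be the normalization of $U$ in $K'$.
The generators and their inverses extend over the complement of finitely many closed points of $U'$.
We remove the images of these points from $U$.
Then \emph{every} element of $\Aut(S_\oK)$ is defined over $K'$ and extends to an automorphism of $\cS\times_UU'$.
Shrinking $U$ again, we may suppose as well that the generators of $G$, hence all its elements, extend to automorphisms of $\cS$.

The formula in (i) holds on $\cC$, since it holds on the generic fiber.
In (ii), the extension of $g$ preserves $\PP^1_{U'}$ and the section $\infty$, as these are the closures of their generic fibers.
So it restricts to an automorphism of $\A^1_{U'}$, and $g(0)\in \cO(U')$.
\end{proof}

\section{Special and generic fibers}
\label{sec.main}
We fix $U$, $\cS$, and $\cC$ as in Proposition \ref{prop.model}.
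Since $\C\setminus U(\C)$ is finite, there is an integer $n$ with
\[ \{u\in \C\,:\,|u-n|\le 1\}\subset U(\C). \]
We define open subschemes of $\PP^1_\Q$, each isomorphic to $U$, by
\[ U_1:=\{b\ne\infty\,:\,b+n\in U\},\qquad U_2:=\{b\ne 0\,:\,b^{-1}+n\in U\}. \]
The first contains the complex points with $|b|\le 1$, and the second, those with $|b|\ge 1$.
Hence
\begin{equation}
\label{eqn.cover}
U_1\cup U_2=\PP^1_\Q.
\end{equation}
Put
\[ B:=U_1\cap U_2\subset \A^1_\Q\setminus\{0\}. \]
Let $\cC_1\subset \cS_1$ and $\cC_2\subset \cS_2$ be the pullbacks to $B$ of $\cC\subset \cS$ by
\[ u=b+n,\qquad\text{respectively}\qquad u=b^{-1}+n, \]
and let $x_i$ be the coordinate on $\cC_i=\PP^1_B$.
We denote by $\widetilde{\cS}_2$ the blow-up of $\cS_2$ along the section $\infty$ of $\cC_2$, and identify $\cC_2$ with its proper transform.

\begin{defi}
\label{defn.X}
For $\ep\in\{0,1\}$, let
\[ \cL_\ep\subset \cC_1\times_B\cC_2\subset \cS_1\times_B\widetilde{\cS}_2 \]
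be the graph of the isomorphism $\cC_1\to \cC_2$ determined by
\[ bx_1+b^{-1}x_2=\ep. \]
We define $\cX_\ep$ to be the blow-up of $\cS_1\times_B\widetilde{\cS}_2$ along $\cL_\ep$.
\end{defi}

The centers of the blow-ups are smooth over $B$.
So $\cX_\ep\to B$ is smooth and projective, with geometrically integral fibers of dimension $4$, and the construction commutes with base change.

\begin{prop}
\label{prop.special}
Let $\beta\in B(\oQ)$.
The fibers of $\cX_0$ and $\cX_1$ at $\beta$ are isomorphic over $\Q(\beta)$.
\end{prop}

\begin{proof}
We take $P$ and $Q$ as in Lemma \ref{lem.arith}, and define elements of $\Z[u]$ by
\[ R_1(u):=P(u-n),\qquad R_2(u):=Q(u-n). \]
By Proposition \ref{prop.model} (i), $\tau_{R_i}$ specializes to an automorphism $g_i$ of the fiber of $\cS_i$ at $\beta$, defined over $\Q(\beta)$.
The actions on the rational curves are
\[ x_1\mapsto x_1+P(\beta),\qquad x_2\mapsto x_2+Q(\beta^{-1}). \]
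In particular, $g_2$ fixes $\infty$, and so lifts to the fiber of $\widetilde{\cS}_2$.
The product of $g_1$ and this lift increases $\beta x_1+\beta^{-1}x_2$ by
\[ \beta P(\beta)+\beta^{-1}Q(\beta^{-1})=1. \]
It therefore carries the fiber of $\cL_0$ to that of $\cL_1$, and induces an isomorphism of the blow-ups.
\end{proof}

We turn to geometric fibers.
Let $\Omega$ be an algebraically closed field and $\beta\in B(\Omega)$.
We write $S_i$, $C_i$, $\widetilde{S}_2$, $L_\ep$, and $X_\ep$ for the fibers at $\beta$, and
\[ \pi_\ep\colon X_\ep\to Z:=S_1\times S_2 \]
for the composite of the two blow-ups.
We identify $L_\ep$ with its image in $Z$, and put
\[ N_\ep:=L_\ep\cup (S_1\times\{\infty\})\subset Z. \]

The curve $L_\ep$ meets the exceptional divisor of $S_1\times\widetilde{S}_2\to Z$ transversally, in one point.
Let $F_\ep\subset X_\ep$ be the proper transform of this divisor, and $E_\ep$ the exceptional divisor over $L_\ep$.
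Then
\[ D_\ep:=\pi_\ep^{-1}(N_\ep)=E_\ep\cup F_\ep \]
is a simple normal crossing divisor.
Since $Z$ has trivial canonical class, $X_\ep$ has a unique effective canonical divisor, namely,
\begin{equation}
\label{eqn.canonical}
2E_\ep+F_\ep.
\end{equation}

\begin{prop}
\label{prop.generic}
If $\beta$ is transcendental over $\Q$, then there is no automorphism $g$ of $Z$ with $g(N_0)=N_1$.
\end{prop}

\begin{proof}
Suppose that $g$ exists.
The two irreducible components of $N_\ep$ have different dimensions.
So $g$ preserves $S_1\times\{\infty\}$, and $g(L_0)=L_1$.
The first property shows that $g$ does not exchange the factors.
By Lemma \ref{lem.product} we have $g=g_1\times g_2$, with $g_2(\infty)=\infty$.
Projecting the equality $g(L_0)=L_1$ to the factors, we get $g_i(C_i)=C_i$.
The only point of $L_\ep$ with $x_2=\infty$ is $(\infty,\infty)$, so also $g_1(\infty)=\infty$.

We identify $\Q(b)$ with $\Q(\beta)\subset \Omega$.
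Each $S_i$ is the base change of $S$ by an embedding $K\to \Omega$ that carries $\cO(U)$ to $\cO(U_i)$.
We extend this embedding to $\oK$.
By \textbf{(K2)}, $g_i$ comes from $\Aut(S_\oK)$.
Then Proposition \ref{prop.model} (ii) shows that
\[ \mu_i:=g_i(0)\in\Omega \]
is integral over $\cO(U_i)$.
The point $(0,0)$ lies on $L_0$, so its image lies on $L_1$:
\[ b\mu_1+b^{-1}\mu_2=1. \]
In view of \eqref{eqn.cover}, this contradicts Lemma \ref{lem.cech}.
\end{proof}

\begin{theo}
\label{thm.main}
Let $d\ge 4$, and consider the smooth projective families
\[ \cX_0\times \PP^{d-4}\to B\qquad\text{and}\qquad \cX_1\times\PP^{d-4}\to B \]
of relative dimension $d$.
Let $\beta$ be a point of $B$ with values in an algebraically closed field $\Omega$.
\begin{itemize}
\item[(i)] If $\beta$ is algebraic over $\Q$, then the fibers at $\beta$ are isomorphic over $\Q(\beta)$.
\item[(ii)] If $\beta$ is transcendental over $\Q$, then the fibers at $\beta$ are not isomorphic over $\Omega$.
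\end{itemize}
\end{theo}

\begin{proof}
Assertion (i) follows from Proposition \ref{prop.special}.

For (ii), suppose first that $\varphi\colon X_0\to X_1$ is an isomorphism.
The birational automorphism $g:=\pi_1\circ\varphi\circ\pi_0^{-1}$ of $Z$ is regular, by Lemma \ref{lem.product}.
By the uniqueness of the divisor \eqref{eqn.canonical} we have $\varphi(D_0)=D_1$, hence $g(N_0)=N_1$.
This contradicts Proposition \ref{prop.generic}.

Now suppose that we have an isomorphism $X_0\times\PP^m\to X_1\times \PP^m$.
Since $X_1$ is not uniruled, the composite surjection to $X_1$ contracts the general fiber of $X_0\times \PP^m\to X_0$.
Then it contracts every fiber, since the pullback of an ample line bundle has the same degree on all fibers.
So it factors through $X_0$.
The same applies to the inverse, and we obtain $X_0\cong X_1$, which has been excluded.
\end{proof}

\begin{coro}
\label{cor.main}
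For every $d\ge 4$ there are two smooth projective families of $d$-dimensional varieties over a smooth curve over $\oQ$, which have isomorphic fibers at every closed point but are not generically equivalent.
\end{coro}

\begin{proof}
We extend scalars to $\oQ$ in Theorem \ref{thm.main}.
A geometric generic point of a variety that dominates $B_\oQ$ gives a transcendental point of $B$.
\end{proof}

\section{Comparisons}
\label{sec.comp}
We compare isomorphism with three coarser equivalence relations, for the fourfolds of Section \ref{sec.main} over $\C$.
\begin{itemize}
\item Smooth projective varieties are \emph{$K$-equivalent} if they receive birational morphisms from a smooth projective variety, on which the pullbacks of their canonical classes are linearly equivalent.
\item Quasiprojective varieties are \emph{properly birational} if they receive proper birational morphisms from a common variety.
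\item Projective orbifolds are \emph{birationally equivalent}, in the sense of Kresch and Tschinkel \cite{Bbar}, if they receive representable projective birational morphisms from a common orbifold.
\end{itemize}
Let $\cR_\ep$ be the root stack obtained from $X_\ep$ by taking square roots of the divisors $E_\ep$ and $F_\ep$.
It is a smooth projective orbifold.

\begin{theo}
\label{thm.comp}
For $\beta\in B(\C)$, the following are equivalent.
\begin{itemize}
\item[(i)] The number $\beta$ is algebraic.
\item[(ii)] The varieties $X_0$ and $X_1$ are $K$-equivalent.
\item[(iii)] The varieties $X_0\setminus D_0$ and $X_1\setminus D_1$ are properly birational.
\item[(iv)] The orbifolds $\cR_0$ and $\cR_1$ are birationally equivalent.
\end{itemize}
\end{theo}

\begin{proof}
The isomorphism of Proposition \ref{prop.special} carries $E_0$ to $E_1$ and $F_0$ to $F_1$.
So (i) implies the other conditions.

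Conversely, an equivalence as in (ii), (iii), or (iv) determines a birational automorphism $g$ of $Z$, which is regular by Lemma \ref{lem.product}.
In each case we exhibit sets $\cV_\ep$ of divisorial valuations of $\C(Z)$, with value group $\Z$, such that $g$ carries $\cV_0$ onto $\cV_1$, and the union of the centers on $Z$ of the members of $\cV_\ep$ is $N_\ep$.
Then $g(N_0)=N_1$, and $\beta$ is algebraic by Proposition \ref{prop.generic}.

In cases (ii) and (iii) we let $\cV_\ep$ consist of the valuations whose center on $X_\ep$ is contained in $D_\ep$.
In (ii), the pullbacks of the two divisors \eqref{eqn.canonical} belong to the same complete linear system, which has only one member.
So they are equal, and $g$ carries $\cV_0$ onto $\cV_1$.
In (iii), $\cV_\ep$ is the set of valuations without a center on $X_\ep\setminus D_\ep$, and this set is unchanged by proper birational morphisms.

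In case (iv) we let $\cV_\ep$ consist of the valuations $\nu$ for which $\nu(E_\ep)$ or $\nu(F_\ep)$ is odd.
Their centers are contained in $N_\ep$, and they include the valuations defined by $E_\ep$ and $F_\ep$, whose centers are the components of $N_\ep$.
By the definition of the root stack, $\nu\notin \cV_\ep$ if and only if the generic point of $\cR_\ep$ extends to a morphism $\Spec(\cO_\nu)\to \cR_\ep$.
By the valuative criterion, this property is unchanged by representable projective birational morphisms.
\end{proof}

\begin{rema}
\label{rem.limits}
Our results have the following limits.
\begin{itemize}
\item[(i)] The fibers $X_0$ and $X_1$ are birational, in the ordinary sense, for every $\beta$.
So the question of \cite{BBB}, about families whose fibers over $\oQ$ are all birational to a fixed variety, is not answered here.
\item[(ii)] Generic equivalence over $\oQ$ holds for smooth projective families of curves, by the existence of coarse moduli spaces.
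We do not decide it in relative dimensions $2$ and $3$, nor over fields of finite positive transcendence degree.
\end{itemize}
\end{rema}

\begin{thebibliography}{99}

\bibitem{andre}
Y.~Andr\'e.
Pour une th\'eorie inconditionnelle des motifs.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 83:5--49, 1996.

\bibitem{BBB}
F.~Bogomolov, Chr.~B\"ohning, and H.-Chr.~Graf von Bothmer.
Birationally isotrivial fiber spaces.
\emph{Eur. J. Math.}, 2:45--54, 2016. arXiv:1405.1389.

\bibitem{DO}
T.-C.~Dinh and K.~Oguiso.
A surface with discrete and nonfinitely generated automorphism group.
\emph{Duke Math. J.}, 168:941--966, 2019.

\bibitem{FG}
W.~Fischer and H.~Grauert.
Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten.
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, pages 89--94, 1965.

\bibitem{huybrechts}
D.~Huybrechts.
\emph{Lectures on K3 surfaces}.
Cambridge University Press, Cambridge, 2016.

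\bibitem{KR}
H.~Kraft and P.~Russell.
Families of group actions, generic isotriviality, and linearization.
\emph{Transform. Groups}, 19:779--792, 2014.

\bibitem{Bbar}
A.~Kresch and Yu.~Tschinkel.
Birational types of algebraic orbifolds.
\emph{Sb. Math.}, 212:319--331, 2021.

\bibitem{lesieutre}
J.~Lesieutre.
A projective variety with discrete, non-finitely generated automorphism group.
\emph{Invent. Math.}, 212:189--211, 2018.

\bibitem{MP}
D.~Maulik and B.~Poonen.
N\'eron-Severi groups under specialization.
\emph{Duke Math. J.}, 161:2167--2206, 2012.

\bibitem{oguiso}
K.~Oguiso.
A surface in odd characteristic with discrete and non-finitely generated automorphism group.
\emph{Adv. Math.}, 375:107397, 2020.

\bibitem{sterk}
H.~Sterk.
Finiteness results for algebraic K3 surfaces.
\emph{Math. Z.}, 189:507--513, 1985.

\end{thebibliography}

\end{document}
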